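# Fewer potential maximal cliques and minimal separators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every $n$-vertex graph has $O(1.73^n)$ potential maximal cliques and $O(1.618^n)$ minimal separators. The previous bounds, due to Fomin and Villanger, were $O(1.7347^n)$ and $O^*(\varphi^n)$, where $\varphi=1.618033\ldots$ is the golden ratio. Both modular-width bounds of Fomin, Liedloff, Montealegre and Todinca improve accordingly, as do the listing algorithms. We also construct graphs with $\Omega(1.5157^n)$ potential maximal cliques.

## 1. Previous and new results

A *potential maximal clique* (PMC) of a graph is a maximal clique of one of its minimal triangulations. Write $\mathrm{vc}$ for the vertex cover number and $\mathrm{mw}$ for the modular width. The notation $O^*$ hides polynomial factors in $n$.

Fomin, Liedloff, Montealegre and Todinca [1] proved that a graph has

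- at most $3^{\mathrm{vc}}$ minimal separators and $O^*(4^{\mathrm{vc}})$ PMCs, and
- $O(n\cdot1.6181^{\mathrm{mw}})$ minimal separators and $O(n\cdot1.7347^{\mathrm{mw}})$ PMCs.

They also listed these objects within the same bounds, up to polynomial factors.

The vertex-cover bases cannot be improved: $3$ is optimal by [1], and $4$ is optimal by Korhonen [2]. The modular-width bases come from two bounds of Fomin and Villanger for $n$-vertex graphs: $O^*(\varphi^n)$ minimal separators [3] and $O(1.7347^n)$ PMCs [4]. To my knowledge, these have been the best bounds since 2008 and 2010 respectively. The best lower bound I know of for either quantity is due to Gaspers and Mackenzie [5] and has base below $1.46$.

**Theorem 1.** Every $n$-vertex graph has

1. $O(1.73^n)$ PMCs, and
2. $O(1.618^n)$ minimal separators.

They can be listed deterministically in time $O(1.73^n)$ and $O(1.618^n)$ respectively.

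**Theorem 2.** Every $n$-vertex graph has $O(n\cdot1.73^{\mathrm{mw}})$ PMCs and $O(n\cdot1.618^{\mathrm{mw}})$ minimal separators. They can be listed in time $O^*(1.73^{\mathrm{mw}})$ and $O^*(1.618^{\mathrm{mw}})$ respectively.

**Theorem 3.** For infinitely many $n$ there are $n$-vertex graphs with $\Omega(8^{n/5})$ PMCs. Here $8^{1/5}>1.5157$.

The gain for separators is numerically very small. Its point is that the golden ratio is not the true growth rate. It also lowers the upper bound in the Erdős–Nešetřil problem on minimal vertex cuts (see [6]), since every such cut is a minimal separator.

Theorem 2 gives $O^*(1.73^{\mathrm{mw}})$ algorithms for all problems in [1, Section 5], including Treewidth and Minimum Fill-in. Recent preprints report subexponential algorithms for some problems in that list, such as Feedback Vertex Set (see [7]). The records claimed here concern the number of these objects and the time to list them, which such algorithms do not affect.

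## 2. Preliminaries

Let $G=(V,E)$ be a graph with $n$ vertices. For $X\subseteq V$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and let $N[X]=X\cup N(X)$. A component $D$ of $G-X$ is *full* if $N(D)=X$. A set $S$ is a minimal $a,b$-separator exactly when $a$ and $b$ lie in distinct full components of $G-S$.

We use three known results.

**Fact A** (Bouchitté and Todinca [8]). A nonempty set $\Omega$ is a PMC if and only if $G-\Omega$ has no full component, and every two nonadjacent vertices of $\Omega$ lie in $N(D)$ for some component $D$ of $G-\Omega$.

**Fact B** (Fomin and Villanger [3]). For each vertex $v$, there are at most $\binom{i+j}{i}$ connected sets $X\ni v$ with $|X|=i+1$ and $|N(X)|=j$. They can be listed in time $O^*(\binom{i+j}{i})$.

**Fact C** (Finner [9]). Let $h_1,\dots,h_r$ be nonnegative functions of independent random variables. If each variable occurs in at most $k$ of the functions, then $\mathbb E\prod_i h_i^{1/k}\le\prod_i(\mathbb E h_i)^{1/k}$.

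We also use a probabilistic form of the idea behind Fact B. Declare each vertex *open* or *closed* according to an arbitrary joint distribution. Let $\mathcal E(X)$ be the event that all of $X$ is open and all of $N(X)$ is closed. For connected $X\ni a$, this says that $X$ is the open component containing $a$. These events are disjoint, so

$$\sum_{X\ni a,\ X\text{ connected}}\Pr[\mathcal E(X)]\le1.\tag{1}$$

Both improvements come from applying (1) to distributions in which the vertices are not independent.

## 3. From PMCs to three-way cuts

Fix distinct vertices $a,b,c$. Call $\Omega\subseteq V\setminus\{a,b,c\}$ a *triad* for $a,b,c$ if

- $a,b,c$ lie in distinct components $A,B,C$ of $G-\Omega$, and
- every vertex of $\Omega$ has neighbours in at least two of $A,B,C$.

Triads are exactly the inclusion-minimal vertex sets that separate $a,b,c$ pairwise. The next lemma refines the representation of a PMC by a vertex and its adjacent components, as used in [3].

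**Lemma 4.** One can list, in time $O^*(1.71^n)$, a family of sets containing every PMC that is not a triad for any three vertices.

*Proof.* Let $\Omega$ be a PMC. A component $D$ of $G-\Omega$ *covers* a pair $x,y\in\Omega$ if $x,y\in N(D)$. We allow $x=y$. Let $\mathcal F$ be an inclusion-minimal family of components that covers every pair covered by some component. Put $h=\sum_{D\in\mathcal F}|D|$. For $v\in\Omega$, let $Z_v$ be the union of the members of $\mathcal F$ adjacent to $v$.

*Recovering $\Omega$ from $v$ and $Z_v$.* Let $Q=\Omega\setminus N(Z_v)$. We claim that either $Q=\emptyset$, or $Q=N[v]\cap H$ for a component $H$ of $G-N[Z_v]$.

Suppose $Q\ne\emptyset$. By Fact A, any two nonadjacent vertices of $Q$ are covered by a component, and this component avoids $N[Z_v]$. Hence $Q$ lies in a single component $H$ of $G-N[Z_v]$. No vertex of $Q$ forms a covered pair with $v$, so Fact A gives $Q\subseteq N[v]$.

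Conversely, let $w\in N[v]\cap H$. If $w\in\Omega$, then $w\in Q$. Otherwise $w$ lies in a component $D$ of $G-\Omega$ adjacent to $v$. Every vertex of $N(D)$ forms a covered pair with $v$, so $N(D)\subseteq N(Z_v)$. This forces $H=D$, contradicting $\emptyset\neq Q\subseteq H$. The claim follows, and so $(v,Z_v)$ leaves at most $n+1$ candidates for $\Omega$.

*Case 1: $|Z_v|\le 3h/5$ for some $v\in\Omega$.* The set $X=Z_v\cup\{v\}$ is connected, and $N(X)$ avoids every member of $\mathcal F$. Thus $i=|Z_v|$ and $j=|N(X)|$ satisfy $5i/3+j\le n$. Since $1.71^{-5/3}+1.71^{-1}<1$, the binomial theorem gives
$$\binom{i+j}{i}\le1.71^{5i/3+j}\le1.71^n.$$
By Fact B, all candidates arising in this case can be listed in time $O^*(1.71^n)$.

*Case 2: $|Z_v|>3h/5$ for all $v\in\Omega$.* Then $h>0$. Let $D\in\mathcal F$. Since $D$ is not full, it is disjoint from some $Z_v$, so $|D|<2h/5$. Hence $|\mathcal F|\ge3$.

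By minimality, some pair $x,y$ is covered by $D$ and by no other member of $\mathcal F$. Then $Z_x\cap Z_y=D$, so $|D|\ge|Z_x|+|Z_y|-h>h/5$. This holds for every $D\in\mathcal F$. Therefore each vertex of $\Omega$ is nonadjacent to at most one member of $\mathcal F$.

Every member other than $D$ is nonadjacent to $x$ or to $y$, so $|\mathcal F|=3$. Each vertex of $\Omega$ is adjacent to at least two of these three components. Thus $\Omega$ is a triad. ∎

## 4. Counting triads

**Proposition 5.** For fixed $a,b,c$, there are at most $e^{0.5481n}$ triads. Here $e^{0.5481}<1.72997$.

We first generate $A$, and then generate $B$ or $C$ inside $G-N[A]$. Doing this with independent choices gives the known base $1.7346\ldots$. The saving comes from the neighbours that vertices of $N(A)$ have outside $N[A]$. If these neighbourhoods are large or overlap heavily, then $A$ is cheaper to generate. Otherwise they impose many small disjoint constraints on the second step.

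Throughout this section let
$$\theta=0.0165,\quad p=0.3816,\quad q=1-p,\quad \eta=0.0149,\quad\kappa=0.00515,$$
and let $\ell=-\ln q=0.480619\ldots$. Define
$$\alpha=(1-\theta)p,\qquad \sigma=(1-\theta)qe^{3\eta},\qquad \beta=\sqrt{0.52}\,e^{-\kappa},\qquad\tau=0.48\,e^{-\kappa}.$$

### 4.1 Blocks

Fix a set $A$ that is the component of $a$ for at least one triad. Put $Y=V\setminus N[A]$, and put $K(s)=N(s)\cap Y$ for $s\in N(A)$. For any triad $\Omega$ with this component $A$, let $T=\Omega\cap Y$. The definition of a triad gives
$$\Omega=N(A)\cup T,\qquad T=N(B)\cap Y=N(C)\cap Y.\tag{2}$$
Every $s\in N(A)$ has a neighbour in $B\cup C$, so
$$K(s)\not\subseteq T.\tag{3}$$
In particular, $K(s)\neq\emptyset$.

We choose disjoint subsets of $Y$, called *blocks*, in a way that depends only on $A$.

1. Every one-element set $K(s)$ is a *single block*.
2. Next, choose a maximal family of disjoint sets that avoid the single blocks and have the form $K(s)\cup K(s')$, where $|K(s)|=|K(s')|=2$ and $|K(s)\cap K(s')|=1$. These are the *path blocks*. Fix $s,s'$ as the *witnesses* of such a block. The common vertex is its *centre*, and the other two vertices are its *ends*.
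3. Every two-element set $K(s)$ that avoids all single and path blocks is a *pair block*.

Equal sets count as one block. Distinct pair blocks are disjoint, by maximality in step 2. Vertices of $Y$ in no block are *free*.

Let $g(X)=1.9$, $1.16$ or $1.061$ when $X$ is a single, path or pair block respectively. Set
$$\Gamma(A)=\tfrac12\sum_{\text{blocks }X}\ln g(X).$$

### 4.2 Generating the rest of the triad

**Lemma 6.** Summing over the triads with the given component $A$,
$$\sum_\Omega 0.52^{|Y\setminus T|/2}\,0.48^{|T|}\le e^{-\Gamma(A)}.$$

*Proof.* Work in $G[Y]$, and treat the free vertices and the blocks independently as follows.

- A free vertex is open with probability $0.52$.
- A single block is always open.
- In a pair block, the set of closed vertices is empty with probability $0.28692$. It is each of the two singletons with probability $0.35654$.
- In a path block, the set of closed vertices is empty with probability $0.164$. It is the centre alone with probability $0.269$, each end alone with probability $0.194$, and both ends with probability $0.179$.

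Fix a triad. For a block $X$, let $P_B(X)$ be the probability that $X\cap B$ is open and $X\cap T$ is closed. Define $P_C(X)$ likewise. We claim that
$$P_B(X)P_C(X)\ge g(X)\,0.52^{|X\setminus T|}\,0.48^{2|X\cap T|}.\tag{4}$$

To check this, treat vertices of $X\setminus(B\cup C\cup T)$ as members of $B$. This can only decrease the left side. By (3), the following table covers all cases.

| Block | $X\cap T$ | Left side is at least | Right side is at most |
|---|---|---|---|
| single | empty | $1$ | $0.988$ |
| pair | empty | $0.28692$ | $0.28690$ |
| pair | one vertex | $0.35654^2>0.12712$ | $0.12712$ |
| path | empty | $0.164$ | $0.16311$ |
| path | centre | $0.269^2>0.07236$ | $0.07227$ |
| path | one end | $0.194(0.194+0.179)>0.07236$ | $0.07227$ |
| path | both ends | $0.179^2>0.03204$ | $0.03203$ |

In the rows with $X\cap T$ empty, the entry is the value when $X$ lies entirely in $B$ or entirely in $C$. If $X$ is split between them, the product is larger: it is $0.64346^2$ for a pair, and at least $0.627\cdot0.358$ for a path. In the "one end" row, the centre is automatically open, and the other end is constrained in just one of the two events. In the remaining rows, closing $X\cap T$ forces the rest of $X$ to be open. This proves (4).

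A free vertex satisfies (4) with $g=1$. Multiplying gives
$$\sqrt{\Pr[\mathcal E(B)]\Pr[\mathcal E(C)]}\ge e^{\Gamma(A)}\,0.52^{|Y\setminus T|/2}\,0.48^{|T|}.$$
By (2), each of $B$ and $C$ determines the triad once $A$ is fixed. By (1) and Cauchy–Schwarz, the left sides sum to at most $1$. ∎

### 4.3 Generating the first component

**Lemma 7.** Summing over all sets $A$ that are the component of $a$ for some triad,
$$\sum_A\alpha^{|A|}\,\sigma^{|N(A)|}\,e^{-\kappa|V\setminus N[A]|-\Gamma(A)}\le1.$$

*Proof.* Choose independent random sets $W,O\subseteq V$, including each vertex independently with probability $\theta$ and $p$ respectively. Declare a vertex open if it belongs to $O$ and has no neighbour in $W$. By (1), it suffices to show that the term for $A$ is at most $\Pr[\mathcal E(A)]$.

Fix $A$. Let $r(W)$ be the number of $s\in N(A)$ with $K(s)\cap W=\emptyset$. This number depends only on $W\cap Y$. Restricting to outcomes with $W\cap N[A]=\emptyset$ gives
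$$\Pr[\mathcal E(A)]\ge(1-\theta)^{|N[A]|}\,p^{|A|}\;\mathbb E\,q^{r(W)}.\tag{5}$$

For each $s\in N(A)$, choose $K'(s)\subseteq K(s)$ of size $\min(3,|K(s)|)$. For $y\in Y$, let $m(y)$ be the number of $s$ with $y\in K'(s)$. Write
$$\mathrm{KL}(t)=t\ln\frac t\theta+(1-t)\ln\frac{1-t}{1-\theta},$$
and assign a number $t_y$ to each $y\in Y$ as follows.

| Vertex $y$ | $t_y$ | $\mathrm{KL}(t_y)$ is at most |
|---|---|---|
| free, $m(y)\le1$ | $0.026$ | $0.00237$ |
| free, $m(y)\ge2$ | $0.04$ | $0.01221$ |
| in a pair block | $0.0477$ | $0.01994$ |
| in a path block | $0.0631$ | $0.03917$ |
| in a single block | $0.1$ | $0.10034$ |

Let $h_s=1-\prod_{y\in K'(s)}(1-t_y)$. Change measure so that each $y\in Y$ belongs to $W$ independently with probability $t_y$. Under the new measure, $W$ meets $K(s)$ with probability at least $h_s$. Jensen's inequality therefore gives
$$\ln\mathbb E\,q^{r(W)}\ge-\ell\sum_{s\in N(A)}(1-h_s)-\sum_{y\in Y}\mathrm{KL}(t_y).$$
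In view of (5), it remains to prove
$$\sum_{s\in N(A)}(\ell h_s-3\eta)+\sum_{y\in Y}\bigl(\kappa-\mathrm{KL}(t_y)\bigr)+\sum_{\text{blocks }X}\tfrac12\ln g(X)\ge0.\tag{6}$$

Regard the summands of (6) as charges held by $s$, $y$ and $X$. Redistribute them by three rules.

- Each $s$ sends $\ell(t_y-t_y^2)-\eta$ to every free $y\in K'(s)$. This amount may be negative.
- Each of the two witnesses of a path block sends $0.014$ to that block.
- Each vertex in a block sends its entire charge to that block.

We show that all final charges are nonnegative.

*Free vertices.* If $m(y)=0$, the charge is at least $\kappa-0.00237>0$. If $m(y)=1$, it is at least
$$0.00515-0.00237+(0.01217-0.0149)>0.$$
If $m(y)\ge2$, it is at least
$$0.00515-0.01221+2(0.01845-0.0149)>0.$$

*Blocks.* The final charges of single, pair and path blocks are respectively at least
$$\begin{aligned}
0.32+(0.00515-0.10034)&>0,\\
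0.0296+2(0.00515-0.01994)&>0,\\
0.0742+0.028+3(0.00515-0.03917)&>0.
\end{aligned}$$

*Vertices $s\in N(A)$.* There are four cases.

1. Suppose $|K'(s)|=3$. Inclusion–exclusion and $2tt'\le t^2+t'^2$ give $h_s\ge\sum_{y\in K'(s)}(t_y-t_y^2)$. So the final charge is at least the sum of $\ell(t_y-t_y^2)-\eta$ over the non-free $y\in K'(s)$. Each such term is positive, because $0.0477\le t_y\le0.1$.

2. Suppose $|K(s)|=1$. The charge is $0.1\ell-3\eta>0$.

3. Suppose $K(s)$ consists of two non-free vertices. Then $\ell h_s\ge\ell(1-0.9523^2)>0.04475>3\eta$. If $s$ is a witness, then moreover $\ell h_s=\ell(1-0.9369^2)>0.05874>3\eta+0.014$.

4. Suppose $K(s)=\{y,z\}$ with $y$ free. Then $K(s)$ is not a pair block, so $z$ lies in a single or path block. Since $t_yt_z\le t_y^2+t_z^2/4$, the final charge is at least
$$\ell(t_z-t_z^2/4)-2\eta>0.02984-0.0298>0.$$

This proves (6). ∎

### 4.4 Proof of Proposition 5

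For a triad $\Omega$, with $Y$ and $T$ as above, define
$$w_a(\Omega)=\alpha^{|A|}\,\sigma^{|N(A)|}\,\beta^{|Y\setminus T|}\,\tau^{|T|}.$$
Lemmas 6 and 7 give $\sum_\Omega w_a(\Omega)\le1$. Define $w_b$ and $w_c$ symmetrically. By the AM–GM inequality,
$$\sum_\Omega\bigl(w_a(\Omega)\,w_b(\Omega)\,w_c(\Omega)\bigr)^{1/3}\le1.\tag{7}$$

Each vertex contributes one factor to $w_aw_bw_c$:

- $\alpha\beta^2$ if it lies in $A\cup B\cup C$;
- $\sigma^2\tau$ if it lies in $\Omega$ and is adjacent to exactly two of $A,B,C$;
- $\sigma^3$ if it lies in $\Omega$ and is adjacent to all three;
- $\beta^3$ otherwise.

We have $\beta>\alpha$ and $\sigma>\tau$, and
$$\ln(\alpha\beta^2)=-1.64424\ldots,\qquad\ln(\sigma^2\tau)=-1.64423\ldots.$$
Every factor therefore exceeds $e^{-1.6443}$. Every term of (7) then exceeds $e^{-0.5481n}$, which proves the proposition. ∎

## 5. Minimal separators below the golden ratio

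**Proposition 8.** Let $\lambda=1.617999$. For fixed $a,b$, there are at most $\lambda^n+2$ minimal $a,b$-separators.

For such a separator $S$, let $A\ni a$ and $B\ni b$ be its full components, and let $R=V\setminus(A\cup B\cup S)$. At most two separators have $|A|=1$ or $|B|=1$. We discard them and assume $|A|,|B|\ge2$.

In this section $p=\varphi^{-2}$ and $q=\varphi^{-1}$, so $p+q=1$ and $p=q^2$. If vertices are open independently with probability $p$, then $\Pr[\mathcal E(A)]\Pr[\mathcal E(B)]\ge\varphi^{-2n}$. This gives the known bound $\varphi^n$. We tilt the distribution by local functions that have nonzero mean, but whose conditional means given $\mathcal E(A)$ and $\mathcal E(B)$ cancel.

### 5.1 A local identity

Define
$$F(j)=\sum_{i=0}^j\binom ji\frac{(-1)^i}{1+p^{i+1}}.$$
If $J\sim\mathrm{Bin}(j,p)$, then $\mathbb E\binom Ji=\binom ji p^i$. Hence, for $j\ge1$,
$$F(j)+p\,\mathbb E F(J)=\sum_{i=0}^j(-1)^i\binom ji=0.\tag{8}$$
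To five decimal places, the first values are as follows.

| $j$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $F(j)$ | $0.72361$ | $-0.14907$ | $-0.07454$ | $-0.03194$ | $-0.00852$ |

| $j$ | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|
| $F(j)$ | $0.00355$ | $0.00901$ | $0.01074$ | $0.01045$ | $0.00916$ |

**Lemma 9.** Let $0\le d\le9$, and let $x_0,\dots,x_d$ be independent Bernoulli variables with mean $p$. Put $f=x_0F(x_1+\dots+x_d)$ and $\psi=-\operatorname{sign}(\mathbb Ef)\,f/8$. Then $|\psi|\le0.1$ and $\mathbb Ee^{\psi}\le e^{-0.00022}$.

*Proof.* The tables give $|\psi|\le0.1$ and
$$\mathbb Ef^2\le p\bigl(q^dF(0)^2+F(1)^2\bigr)\le0.2\,q^d+0.0085.$$
If $d=0$, then $\mathbb Ef=pF(0)$. If $d\ge1$, then $\mathbb Ef=-F(d)$ by (8). Thus:

- for $d\le3$, we have $|\mathbb Ef|\ge0.0319$ and $\mathbb Ef^2\le0.21$;
- for $d=4$, we have $|\mathbb Ef|\ge0.0085$ and $\mathbb Ef^2\le0.038$;
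- for $5\le d\le9$, we have $|\mathbb Ef|\ge0.00354$ and $\mathbb Ef^2\le0.0266$.

Since $e^z\le1+z+0.52z^2$ for $|z|\le0.1$, in each case
$$\mathbb Ee^\psi\le1-\frac{|\mathbb Ef|}8+\frac{0.52\,\mathbb Ef^2}{64}\le1-0.00022.\qquad∎$$

### 5.2 Proof of Proposition 8

We remove high degrees by branching with a weighted measure, in the style of measure and conquer.

A *state* is a triple $(A_0,B_0,X_0)$ of disjoint vertex sets. A separator is *consistent* with the state if $A_0\subseteq A$, $B_0\subseteq B$ and $X_0\subseteq S\cup R$. Vertices outside the three sets are *undecided*. Let $M$ be the set of undecided vertices with a neighbour in $A_0\cup B_0$. Let $U$ be the set of the other undecided vertices.

We prove, by induction on the number of undecided vertices, that the number of consistent separators is at most
$$\lambda^{|U|}\,1.42^{|M|}.\tag{9}$$
The empty state then gives the proposition.

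**Case 1: some undecided vertex $v$ has at least ten neighbours in $U$.** Branch by adding $v$ to $A_0$, $B_0$ or $X_0$. Each of the first two branches moves at least ten vertices from $U$ to $M$, and $(1.42/\lambda)^{10}<0.28$.

If $v\in U$, the three inductive bounds sum to at most (9), because $1+2\cdot0.28<\lambda$. If $v\in M$, one of the first two branches has no consistent separator, since no edge joins $A$ to $B$. The other two bounds sum to at most (9), because $1+0.28<1.42$.

**Case 2: every undecided vertex has at most nine neighbours in $U$.** This case includes the base of the induction. Let $U'$ be the set of vertices of $U$ with no neighbour in $M$. Then $|U'|\ge|U|-9|M|$.

Let $\pi$ be the product distribution on $x\in\{0,1\}^U$ in which each vertex is open ($x_v=1$) with probability $p$. For $v\in U'$, put
$$f_v=x_v\,F\Bigl(\sum_{w\in N(v)\cap U}x_w\Bigr),$$
and let $\psi_v$ be the corresponding function from Lemma 9. Define
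$$\Psi=\frac1{10}\sum_{v\in U'}\psi_v,\qquad \rho(x)=\frac{\pi(x)e^{\Psi(x)}}{\mathbb E_\pi e^\Psi}.$$
Each variable occurs in at most ten of the functions $\psi_v$. By Fact C and Lemma 9,
$$\mathbb E_\pi e^\Psi\le e^{-\varepsilon|U'|},\qquad\text{where }\varepsilon=0.000022.\tag{10}$$

Fix a consistent separator. Let $E_A$ be the event that $A\cap U$ is open and $S\cap U$ is closed, and define $E_B$ likewise. We claim that
$$\mathbb E_\pi[f_v\mid E_A]+\mathbb E_\pi[f_v\mid E_B]=0\qquad\text{for all }v\in U'\setminus R.\tag{11}$$

If $v\in S$, both terms vanish. Suppose $v\in A$; the case $v\in B$ is symmetric. Since $A$ is connected and $|A|\ge2$, the vertex $v$ has $j\ge1$ neighbours in $A$. All of them lie in $U$, because $v$ has no neighbour in $A_0\cup M$. All other neighbours of $v$ lie in $S$. The first term of (11) is therefore $F(j)$, and the second is $p\,\mathbb EF(J)$ with $J\sim\mathrm{Bin}(j,p)$. So (11) follows from (8).

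Using $|\psi_v|\le0.1$ for $v\in U'\cap R$, we obtain
$$\mathbb E_\pi[\Psi\mid E_A]+\mathbb E_\pi[\Psi\mid E_B]\ge-0.02\,|U\cap R|.$$
Also, $\pi(E_A)\pi(E_B)=\varphi^{-2|U\setminus R|}$. Conditional Jensen and (10) now give
$$\rho(E_A)\rho(E_B)\ge\varphi^{-2|U\setminus R|}\,e^{-0.02|U\cap R|}\,e^{2\varepsilon|U'|}\ge\varphi^{-2|U|}e^{2\varepsilon|U'|}.\tag{12}$$

Extend $\rho$ to a distribution $\rho_a$ on all vertices as follows. Open $A_0$, and close $B_0\cup X_0$. Close each vertex of $M$ that has a neighbour in $B_0$; such a vertex cannot belong to $A$. Decide every other vertex of $M$ by an independent fair coin. Define $\rho_b$ symmetrically.

Each vertex of $M$ uses a coin in at most one of the two distributions. Hence (12) gives
$$\rho_a(\mathcal E(A))\,\rho_b(\mathcal E(B))\ge2^{-|M|}\varphi^{-2|U|}e^{2\varepsilon|U'|}.$$
Both distributions depend only on the state, and each of $A$ and $B$ determines $S$. By (1) and Cauchy–Schwarz, the number of consistent separators is at most
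$$2^{|M|/2}\varphi^{|U|}e^{-\varepsilon|U'|}\le(\varphi e^{-\varepsilon})^{|U|}\bigl(\sqrt2\,e^{9\varepsilon}\bigr)^{|M|}.$$
Finally, $\varphi e^{-\varepsilon}=1.617998\ldots<\lambda$ and $\sqrt2\,e^{9\varepsilon}<1.42$. This proves (9). ∎

## 6. Proofs of the theorems

**Proof of Theorem 1.** By Lemma 4 and Proposition 5, the number of PMCs is at most
$$O^*(1.71^n)+n^3\,1.72997^n=O(1.73^n).$$
To list them, we may treat the components of $G$ separately. Kurita and Kobayashi [10] list, with polynomial delay, all inclusion-minimal sets of non-terminals that separate given terminals pairwise. Run their algorithm for every triple of terminals, add the family from Lemma 4, and test each candidate using Fact A. The gap between $1.72997$ and $1.73$ absorbs all polynomial factors.

By Proposition 8, there are at most $n^2(\lambda^n+2)=O(1.618^n)$ minimal separators. Berry, Bordat and Cogis [11] list all minimal separators in $O(n^3)$ time per separator. Since $\lambda<1.618$, the total time is again $O(1.618^n)$. ∎

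**Proof of Theorem 2.** We use the reduction from [1, Section 4]. Suppose $H$ is obtained from a graph $Q$ by replacing its vertices with modules $V_1,\dots,V_k$. It is proved there that every PMC of $H$ has one of two forms:

- the union of the modules corresponding to a PMC of $Q$;
- $X\cup N_H(V_i)$, where $X$ is a PMC of some $H[V_i]$.

The same statement holds for minimal separators, where the empty set counts as a minimal separator of a disconnected graph.

The modular decomposition tree has $O(n)$ nodes and can be computed in polynomial time. At each node, the quotient $Q$ is complete, is edgeless, or has at most $\mathrm{mw}$ vertices. A complete or edgeless quotient on $k$ vertices has at most $k$ PMCs and at most one minimal separator. These nodes contribute $O(n)$ in total. Applying Theorem 1 to the other quotients and summing over the tree gives both bounds. Generating and testing the candidates from the leaves upwards gives the listing algorithms. ∎

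**Proof of Theorem 3.** Take three vertices $a,b,c$ and $k\ge2$ disjoint gadgets. Each gadget has five vertices $x,y,z,x',y'$. Its edges are the triangle $xyz$, the paths $a\,x'\,x$ and $b\,y'\,y$, and the edge $cz$. Thus $n=5k+3$. Call $\{x,x'\}$, $\{y,y'\}$ and $\{z\}$ the *legs* of $a$, $b$ and $c$ in this gadget.

In each gadget, spare one leg and put one vertex from each of the other two legs into $\Omega$. There are $4+2+2=8$ choices per gadget.

The graph $G-\Omega$ has exactly three components, one for each of $a,b,c$. A vertex of $\Omega$ is adjacent to exactly two of them: the component of its own leg's terminal, and the component containing the spared leg of its gadget. Hence any two vertices of $\Omega$ are adjacent to a common component.

Fix the choices in the first two gadgets so that they spare the legs of $a$ and $b$ respectively. Then no component is full. By Fact A, each of the $8^{k-2}$ remaining choices gives a PMC, and these are distinct. ∎

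Since $\mathrm{mw}\le n$, the optimal base for the number of PMCs lies between $1.5157$ and $1.73$, both in terms of $n$ and in terms of modular width.
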